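\documentclass[reprint,amsmath,amssymb,aps,prl,floatfix]{revtex4-1}

\usepackage[utf8]{inputenc}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Black Hole Shadow Edges and Simple Periodic Photon Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the shadow edge of a stationary, axisymmetric, circular black hole is generated by periodic photon orbits and light rings, without assuming integrability, hyperbolicity or genericity. An edge ray that can be reached from inside the shadow either accumulates on a light ring or converges to a periodic orbit with no self-crossings and real positive multipliers. Such rays are dense in the edge. At a non-degenerate impact parameter finitely many hyperbolic orbits suffice, even if the edge is fractal. An example shows that they need not belong to the Lyapunov family of any light ring.
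\end{abstract}

\maketitle

\textbf{Introduction.} When null geodesics separate, the edge of a black hole shadow consists of rays asymptotic to spherical photon orbits \cite{Grenzebach}. Grover and Wittig \cite{GW} proposed that, in general, this role passes to the Lyapunov orbits that branch off light rings. They showed numerically that the invariant manifolds of these orbits trace the disconnected shadow of one hairy black hole. Similar computations have been made for other spacetimes \cite{CHR,Wang}, most recently for the chaotic images of boson stars \cite{Zhong}. It is also known that the edge can be fractal, and can be associated with a Cantor set of bound orbits, most of which are not periodic \cite{Shipley,Daza}.

The rigorous results beyond separability are of a different kind. Light rings exist for every black hole of the type considered here \cite{CH}, and the trapped set of Kerr is normally hyperbolic and survives small perturbations \cite{WZ,Dyatlov}. Neither fact says which bound orbits draw the edge of a strongly deformed shadow.

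Related questions have been studied in dynamical systems. Pechukas and Pollak \cite{PP} associated the edges of reactivity bands in collinear collisions with trapped periodic motion. Grebogi, Ott and Yorke \cite{GOY} singled out the \emph{accessible} points of a fractal basin boundary. For planar maps, Alligood and Yorke \cite{AY} linked these points to periodic saddles, under hypotheses that include a rational rotation number. The closest rigorous analogue that we know is due to Contreras, Knieper, Mazzucchelli and Schulz \cite{CKMS}. For closed surfaces satisfying a non-degeneracy condition, they construct a surface of section for the geodesic flow whose non-returning orbits converge to simple closed geodesics.

Here we prove a Poincar\'e--Bendixson theorem for the accessible rays of a shadow edge (Theorem~\ref{thm:main}) and a finiteness theorem for their limit orbits (Theorem~\ref{thm:finite}). These establish the periodic orbit picture of \cite{GW} for the whole class of spacetimes defined below. The case study then shows that Lyapunov families alone are not enough. Our main tool is the number of self-crossings of a captured ray in the meridional plane. The principle that such a number can change only through a tangency is familiar from Angenent's work on closed geodesics \cite{Angenent}.

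\textbf{Lensing setup.} We consider exteriors $\mathbb R\times\Sigma$ with a metric of the circular form used in \cite{GW},
\begin{equation}\label{eq:metric}
g=-N^2dt^2+\rho^2(d\varphi-\omega\,dt)^2+h .
\end{equation}
Here $\Sigma$ is $\mathbb R^3$ minus finitely many disjoint closed balls centred on the axis, $Q$ is its quotient by rotations, and $h$ is a Riemannian metric on $Q$. The functions $N>0$ and $\omega$ and the spatial metric $\rho^2d\varphi^2+h$ are smooth on $\Sigma$ and rotation invariant. We impose two boundary conditions.
\begin{itemize}
\item At infinity, the Cartesian components of $g$ differ from those of Minkowski space by $O(r^{-1})$, with first derivatives $O(r^{-2})$.
\item The horizons are non-degenerate. That is, $N$, $\omega$ and the spatial metric extend smoothly to each boundary sphere. In terms of the distance $d$ from it, $N=\kappa_Hd+O(d^2)$ with $\kappa_H>0$, and $\omega=\Omega_H+O(d^2)$ (see \cite{MMV}).
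\end{itemize}
No field equations or equatorial symmetry are assumed. We let $r>r_H$ be a smooth invariant function that equals $r_H+d$ near the horizons and the Euclidean radius far away.

Rays are normalised to unit energy, so that $p_\varphi$ is the impact parameter $\eta$. The spatial momentum $P$ satisfies
\begin{equation}\label{eq:bounds}
N|P|=|1-\omega\eta|,\qquad |\eta|\le\rho|P| .
\end{equation}
The projection $q(\lambda)$ of a ray to $Q$ will be called its \emph{trace}. Off the axis it is governed by
\[
H=\tfrac12\big(|p|_h^2+V\big)=0,\qquad V=\frac{\eta^2}{\rho^2}-\frac{(1-\omega\eta)^2}{N^2}.
\]
The isometry $(t,\varphi)\to(-t,-\varphi)$ shows that past- and future-directed rays have the same traces. We may therefore let $\lambda$ increase as a ray is followed back from the observer.

\begin{lemma}\label{lem:barrier}
There are radii $r_H<r_1<r_2$ such that, along any ray, $\dot r=0$ implies $\ddot r<0$ in $r\le r_1$ and $\ddot r>0$ in $r\ge r_2$.
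\end{lemma}

\begin{proof}
Near a horizon, Hamilton's equations give
\[
\ddot d=\nabla^2d(P,P)-|P|^2\frac{\partial_dN}{N}-\eta(1-\omega\eta)\frac{\partial_d\omega}{N^2}.
\]
By \eqref{eq:bounds} the last term is $O(|P|^2)$, so $\ddot d=|P|^2(-1/d+O(1))$. Far away the Christoffel symbols are $O(r^{-2})$, so $(r^2/2)\,\ddot{}=|\dot{\mathbf x}|^2(1+O(r^{-1}))$ in Cartesian coordinates.
\end{proof}

Fix $r_{\rm obs}\ge r_2$, large enough that $\partial_t$ is timelike there, and consider the rays starting at $r=r_{\rm obs}$. Each has one of three fates.
\begin{itemize}
\item It is \emph{captured} if it reaches $r_1$. It does so with $\dot r<0$, and then falls monotonically into a horizon.
\item It \emph{escapes} if it is ever at $r_{\rm obs}$ with $\dot r\ge0$. Then $r$ increases forever.
\item Otherwise it is \emph{trapped}, with $r_1<r<r_{\rm obs}$ for all $\lambda>0$.
\end{itemize}
Capture and escape are open conditions. Lemma~\ref{lem:barrier}, applied at the extrema of $r$, also places every compact invariant set in $r_1<r<r_2$.

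A \emph{screen} is a locally path-connected set of initial conditions at $r_{\rm obs}$. Examples are the sky of one observer, the Poincar\'e section at fixed $\eta$ used in \cite{GW}, and a line of constant $\eta$ in an image. The \emph{shadow} $S$ is the set of captured rays of the screen, and its \emph{edge} $\partial S$ is its boundary in the screen. Edge rays are trapped. A ray $x\in\partial S$ is \emph{accessible} if it is the limit, as $s\to1$, of a continuous path $x_s\in S$, $0\le s<1$. The impact parameter may vary along the path.

\textbf{Invariant dynamical structures.} A \emph{state} is a point $(q,p)$ with $H=0$, and its \emph{reverse} is $(q,-p)$. Rays with $\eta\ne0$ avoid the axis. For $\eta=0$ we use the smooth surface $\hat Q=\{\varphi=0,\pi\}$, which is $Q$ doubled across the axis. Traces are then images of geodesics of $h/N^2$ on $\hat Q$, and mirror-image states are identified.

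The fixed points, $p=0$ and $V=dV=0$, are the light rings. They are the critical points of $\omega\pm N/\rho$, with critical value $1/\eta$ \cite{Cunha2016}. By Sard's theorem their impact parameters form a set of measure zero.

Any other state that equals its own reverse is a \emph{turning state}. For $\eta\neq0$ it lies on the zero-velocity curve $V=0$. For $\eta=0$ it is a perpendicular hit on the axis. A state with $p\ne0$ that lies off the axis is \emph{ordinary}. An orbit that contains a state and its reverse turns midway between them and retraces its path. An orbit that turns twice is periodic.

Two states with the same $q$ and $\eta$ have the same speed. We call them a \emph{crossing} unless they are equal or reverses of each other. A crossing is a transversal intersection, in $Q$ or in $\hat Q$, so it persists under perturbations at fixed $\eta$. Off the axis it also persists when $\eta$ varies.

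A captured or trapped ray never turns, and never repeats a state or its reverse, since it would then return to $r_{\rm obs}$. All self-intersections of its trace are therefore crossings. Its \emph{crossing number} $n$ counts the pairs $\lambda<\mu$ with $q(\lambda)=q(\mu)$. Pairs on the axis are counted twice.

\begin{lemma}\label{lem:count}
The crossing number is finite and locally constant on the captured rays. A trapped ray that is a limit of captured rays with crossing number $n$ has crossing number at most $n$.
\end{lemma}

\begin{proof}
We first show that a crossing on the axis always contributes two to the count of nearby rays. Take coordinates $(Z,X,Y)$ on $\Sigma$, orthonormal at the crossing point, in which rotations act linearly on $(X,Y)$. Then $(Z,w)$, with $w=X^2+Y^2$, are coordinates on $Q$.

Neither strand turns, so both have $\dot Z\ne0$. Neither is tangent to the axis, since the whole ray would then run monotonically along it. Their transverse speeds $\nu_i=|(\dot X,\dot Y)|$ differ, because the total speeds agree and the states form a crossing. Say $\nu_1>\nu_2>0$. The strands are graphs $w_i(Z)$, with $w_i''=2\nu_i^2/\dot Z_i^2$ at the crossing. So for all nearby rays $D=w_1-w_2$ is strictly convex on a fixed small interval and positive at its ends.

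At the minimum of $w_i$, the identity $\eta=XP_Y-YP_X$ gives $|\eta|=\sqrt{w_i}\,(\nu_i+o(1))$, where $o(1)$ tends to zero with the perturbation. If $\eta\ne0$, it follows that $\min w_1<\min w_2$, so $D$ takes a negative value. If $\eta=0$, then $w_1=0$ at its minimum, and there $D<0$ unless both strands meet the axis at that point. Hence $D$ has either two simple zeros off the axis or one double zero on it. The contribution is two in both cases.

A crossing off the axis contributes one, by transversality. Together these facts prove the second assertion.

Now stop a captured ray at $r_1$. Its trace is an immersed curve, in the coordinates $(Z,w)$ near the axis, and it visits each of its endpoints only once. The pairs $(\lambda,\mu)$ of nearby rays therefore stay away from the diagonal and from the ends of the time interval. By compactness they lie near the pairs of the given ray. These are isolated, hence finite in number, and each has a constant contribution. No further crossings occur in $r<r_1$, where $r$ is monotone.
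\end{proof}

Thus each connected component of a shadow, including each ``eyebrow'', carries an integer label $n$. In particular, if an edge ray has infinitely many crossings, every neighbourhood of it meets infinitely many components of the shadow.

\textbf{Periodic orbits and their invariant manifolds.} We call a compact invariant set at fixed $\eta$ \emph{simple} if it contains no crossing and its only states on the axis are turning states. The trace of a simple periodic orbit is a simple closed curve, or a simple arc between two turning points. These are the orbits without self-intersections in the classification of \cite{CHR}. For $\eta=0$ both types lift to simple closed curves in $\hat Q$, and we shall always study them there. Arcs thus need separate treatment only for $\eta\ne0$, which the next lemma provides.

Let $b$ be a turning point with $\eta\neq0$, and put $f=-V$. Near $b$ we have
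\[
\ddot f=\tfrac12|\nabla V|^2-\nabla^2V(\dot q,\dot q)>0 .
\]
Fix a small $f_0>0$ and a coordinate $u$ on the curve $J=\{f=f_0\}$. An orbit passing close to the turning state enters the strip $0\le f\le f_0$ through $J$ and leaves through $J$. We call this piece a \emph{hairpin}, and call its entry and exit points $u_\mp$ its \emph{ends}.

\begin{lemma}\label{lem:hairpin}
Consider hairpins sufficiently close to the one that turns at $b$. If $A$ has no self-crossing and $B$ has an end strictly between the ends of $A$, then $B$ crosses $A$.
\end{lemma}

\begin{proof}
We first check that $(u_-,u_+)$ are coordinates on the set of hairpins. Let $q_b(\lambda)$ turn at $b$ at $\lambda=0$ and meet $J$ at $\lambda=\pm\tau$. Suppose that a linearised solution $\xi$ has $\delta H=0$ and $\delta u_\pm=0$. The latter condition means that $\xi(\pm\tau)$ is parallel to $\dot q_b(\pm\tau)$. Since $q_b$ is even, the even and odd parts of $\xi$ satisfy the same conditions.

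For the even part, $\delta H=0$ says that $\xi(0)$ is tangent to $\{V=0\}$. For the odd part, we subtract a multiple of $\dot q_b$ to make $\dot\xi(0)$ tangent to $\{V=0\}$. In either case $\xi(\tau)$, if the solution is non-zero, is a non-zero vector nearly tangent to $\{V=0\}$. But $\dot q_b(\tau)$ is nearly normal to that curve. So $\xi$ is a multiple of $\dot q_b$, and the inverse function theorem applies. In particular, a hairpin with $u_-=u_+$ is its own reverse, and so reaches $f=0$.

The arc $A$ and the chord of $J$ between its ends bound a disc in $\{f>0\}$. The hairpin $B$ enters this disc through one of its ends, $c$. If its other end $c'$ is not in the open chord, then $B$ meets $A$. If $c'$ is in the open chord, slide $c'$ to $c$. Throughout this deformation every meeting with $A$ is a crossing interior to both arcs, so the property of meeting $A$ is both open and closed in $c'$. It holds at $c'=c$, because that hairpin reaches $f=0$.
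\end{proof}

Let $\gamma$ be a simple periodic orbit. Take a short arc $I$ perpendicular to its trace at an ordinary point, with a coordinate $u$ that vanishes on $\gamma$. Let $(u,v)$ be coordinates on the corresponding Poincar\'e section, with $v$ the slope relative to $\gamma$. The linearised return map $M$ has $\det M=1$. So $\tr M\ge2$ means that the multipliers are real and positive, and $\tr M>2$ that $\gamma$ is moreover hyperbolic.

\begin{lemma}\label{lem:near}
Consider orbits with the same $\eta$ as $\gamma$ that do not cross $\gamma$ and that hit $I$ at a small $u\ne0$.

(a) Up to reversal, $|v|\le C|u|$ for a constant $C$. The orbit therefore follows $\gamma$ for two periods in each time direction, and it stays on one side of $\gamma$.

(b) If such hits occur with $u\to0$, then $\tr M\ge2$.

(c) If the trace visits no point twice during those four periods, then $u$ lies strictly between the preceding and following hits on $I$.
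\end{lemma}

\begin{proof}
(a) As $u\to0$ the direction must approach that of $\gamma$ or its reverse, or else the orbit would cross $\gamma$. The trace is then locally a graph over $\gamma$. It solves a smooth second order equation that admits the zero solution, so $|u''|\le C'(|u|+|u'|)$. If $|v|/|u|$ were large, the graph would have a zero. Finally, the trace of $\gamma$ separates a small neighbourhood of itself in $\{V\le0\}$, so the side cannot change.

(b) We may assume that $u_k>0$ and $(u_k,v_k)/u_k\to e$. For each fixed $m\in\mathbb Z$, the $m$th return of $(u_k,v_k)$, divided by $u_k$, tends to $M^me=(U_m,V_m)\ne0$. By (a), $|V_m|\le CU_m$, so $U_m>0$. The Cayley--Hamilton theorem gives
\[
U_{m+1}+U_{m-1}=(\tr M)\,U_m .
\]
If $\tr M<2$, then $U_m$ is a positive, strictly concave sequence on $\mathbb Z$, which is impossible.

(c) If the trace of $\gamma$ is a closed curve, consecutive turns are disjoint graphs over it, so $u_{k+1}-u_k$ has constant sign.

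If it is an arc, the piece between consecutive hits $u_k$ and $u_{k+1}$ contains one hairpin. These hairpins alternate between the two ends of the arc. Disjoint strands keep their order between $I$ and $J$, so Lemma~\ref{lem:hairpin} can be applied with the ends measured on $I$. Suppose that $u_{k-1}$ and $u_{k+1}$ lie on the same side of $u_k$. If $u_{k+1}$ is the nearer one, the piece starting at $u_{k+1}$ has an end inside the piece from $u_{k-1}$ to $u_k$. Both lie at the same end of the arc, so they cross. If $u_{k-1}$ is the nearer one, reverse time.
\end{proof}

We write $\mathcal W(\gamma)$ for the set of traced rays that converge to $\gamma$ or its reverse. For hyperbolic $\gamma$ these form, in physical time, the unstable manifolds plotted in \cite{GW}.

\textbf{Relation to black hole shadows.} The \emph{limit set} of a trapped ray is the set of states on which it accumulates as $\lambda\to\infty$.

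\begin{theorem}\label{thm:main}
The limit set $K$ of an accessible edge ray is of one of two types.

(i) It is a single simple periodic orbit with $\tr M\ge2$.

(ii) It consists of light rings and of orbits that accumulate, in both time directions, only on light rings.

On every screen, the edge is the closure of its rays of types (i) and (ii).
\end{theorem}

Type (ii) can occur only if $\eta$ is the impact parameter of a light ring. Four such values are listed for the hairy black hole of \cite{GW}.

\begin{proof}
Let $x_s\to x$ be a path of captured rays. By Lemma~\ref{lem:count}, all the $x_s$ have the same crossing number $n$, and $x$ has at most $n$ crossings. The set $K$ is compact and invariant.

\emph{Step 1: $K$ is simple and $x$ does not cross it.} The ray $x$ passes arbitrarily close to each state of $K$ at arbitrarily late times. Since crossings persist, a crossing within $K$, or between $x$ and $K$, would give $x$ infinitely many. The same holds for a state of $K$ oblique to the axis, because in $\hat Q$ it crosses its mirror image. A state tangent to the axis leaves $r_1<r<r_2$, so it is not in $K$.

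\emph{Step 2: the captured rays align with $K$.} Let $y\in K$ be ordinary. Suppose that $s_k\to1$, and that states $z_k$ of $x_{s_k}$ converge to a state $z$ with the same position as $y$. We claim that $z$ is $y$ or its reverse.

Otherwise short orbit arcs through $z$ and $y$ cross. Choose $n+1$ distinct passages of $x$, so close to $y$ that each crosses the arc through $z$. For large $k$, the ray $x_{s_k}$ follows all these passages, and also follows the arc through $z$. It then has $n+1$ crossings, a contradiction.

\emph{Step 3: a non-periodic orbit in $K$ accumulates only on light rings.} The planar Poincar\'e--Bendixson argument is not available here, because neighbouring strands may run in opposite directions. We use an intersection number instead.

Suppose that a non-periodic orbit in $K$ accumulates on a state $y_*$ that is not a light ring. Moving $y_*$ along its own orbit, we may take it to be ordinary. The non-periodic orbit turns at most once, so we may keep only a half-orbit $y$, consisting of ordinary states, that accumulates on $y_*$.

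Take a short arc $I$ through the position of $y_*$ and perpendicular to it. By Step 2, if $I$ is short enough and $s$ is close enough to $1$, every strand of $x_s$ that meets $I$ is within $\pi/8$ of the normal line. The same then holds for $x$ and $K$, by taking limits.

The half-orbit $y$ hits $I$ infinitely often with states near $y_*$. These hits are at distinct points, since $K$ is simple and $y$ is not periodic. Choose three of them, $a$, $b$ and $c$, with $c$ between $a$ and $b$ on $I$. Let $\sigma$ be the segment of $y$ joining $a$ and $b$.

The tangent lines of the simple arc $\sigma$ define a continuous line field $\ell$ on it. Extend $\ell$ over $I$, keeping it within $\pi/8$ of the normal, and then to a neighbourhood of $\sigma\cup I$. By Step 2 and compactness, there is a smaller neighbourhood $U$ in which, for all $s$ near $1$, the ray $x_s$ has non-zero velocity and is nowhere perpendicular to $\ell$. We take $U$ off the axis and inside $r_1<r<r_{\rm obs}$.

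Consider the double cover
\[
\tilde U=\{(q,e):q\in U,\ e\in\ell(q),\ |e|=1\},
\]
which is an oriented surface. The part of $x_s$ in $U$ lifts to it by the rule $\langle e,\dot q\rangle>0$. The lift $\tilde x_s$ has no endpoints in $\tilde U$ and varies continuously with $s$. So for any loop $\beta$ in $\tilde U$, the algebraic intersection number $\beta\cdot\tilde x_s$ depends only on the homotopy class of $\beta$ and is independent of $s$ near $1$.

The orbit $y$ passes $I$ in the same direction at $a$, $b$ and $c$, so these three points lift to the same sheet $\tilde I$ over $I$. Let $\beta$ be the lift of $\sigma$, closed by the subarc of $\tilde I$ between $a$ and $b$.

Since $\sigma\subset K$, some finite segment of $x$ follows $\sigma$ as closely as we wish. Fix one. For $s$ near $1$, the corresponding segment $\sigma_s$ of $x_s$ joins points of $I$ near $a$ and $b$. Closing its lift by a subarc $I_s\subset\tilde I$ gives a loop homotopic to $\beta$, and $I_s$ contains a fixed neighbourhood of $c$.

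Push $\sigma_s$ slightly to one side, sliding its ends along $I$. The displaced segment meets $x_s$ only near the crossings of $x_s$ that involve $\sigma_s$. It therefore contributes at most $2n$ in absolute value to the intersection number. All intersections of $\tilde x_s$ with $I_s$ have the same sign. If $m_s$ is their number, then
\begin{equation}\label{eq:key}
|\beta\cdot\tilde x_s|\ge m_s-2n .
\end{equation}
But the state of $y$ at $c$ belongs to $K$, so the lift of $x$ crosses $\tilde I$ near $c$ infinitely often. As $s\to1$, the ray $x_s$ follows $x$ for arbitrarily long times, and so $m_s\to\infty$. This contradicts the constancy of the left side of \eqref{eq:key}.

\emph{Step 4: if $K$ contains a periodic orbit $\gamma$, then $K=\gamma$.} By Step 1, $\gamma$ is simple and $x$ does not cross it. There is a time $\lambda_0$ after which the trace of $x$ visits no point twice. Take $I$ as in Lemma~\ref{lem:near}. The ray $x$ hits $I$ at arbitrarily late times with arbitrarily small $|u|$. At such a hit, Lemma~\ref{lem:near}(a,c) shows that either the preceding or the following hit has smaller $|u|$.

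In the first case, induction shows that $|u|$ keeps decreasing backwards in time, until we come within two periods of $\lambda_0$. On a bounded time interval $x$ stays at a positive distance from $\gamma$ and its reverse in phase space. So this case is impossible once the initial $|u|$ is small enough.

In the second case, induction shows that $|u|$ decreases at all later hits. Its limit is zero because $\gamma\subset K$. By Lemma~\ref{lem:near}(a), $x$ converges to $\gamma$, and by (b), $\tr M\ge2$.

Steps 3 and 4 give the two types.

\emph{Step 5: density.} Let $x\in\partial S$. In any neighbourhood of $x$ on the screen there is a path from a point of $S$ to $x$. The first point of this path outside $S$ is an accessible edge ray.
\end{proof}

We now ask how many periodic orbits are needed. Fix $\eta$, and let $\mathcal G_\eta$ be the set of limit orbits, up to reversal, of the edge rays that are accessible along paths of constant $\eta$.

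\begin{theorem}\label{thm:finite}
Suppose that no light ring has impact parameter $\eta$.

(a) No member of $\mathcal G_\eta$ crosses any periodic orbit with the same $\eta$. In particular, the members have disjoint traces.

(b) If no simple periodic orbit at this $\eta$ has $\tr M=2$, then $\mathcal G_\eta$ consists of finitely many hyperbolic orbits $\gamma_1,\dots,\gamma_m$. On every screen with this constant $\eta$,
\begin{equation}\label{eq:closure}
\partial S=\overline{\partial S\cap\big(\mathcal W(\gamma_1)\cup\dots\cup\mathcal W(\gamma_m)\big)} .
\end{equation}
\end{theorem}

\begin{proof}
If $\eta=0$ we work throughout in $\hat Q$, where there are no turning points.

(a) Let $x_s\to x\in\mathcal W(\gamma)$ at constant $\eta$, and let $\gamma'$ be periodic. The captured ray $x_s$ is not periodic and never turns, so it meets $\gamma'$ only transversally, away from turning points. Its endpoints are not on $\gamma'$. The number of these meetings is therefore finite and independent of $s$. If $\gamma$ crossed $\gamma'$, then $x$ would cross $\gamma'$ infinitely often, and this number would be unbounded.

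(b) By Theorem~\ref{thm:main}, only finiteness needs proof. Suppose that $\gamma_k\in\mathcal G_\eta$ are distinct. After passing to a subsequence they converge, in the Hausdorff sense, to a compact invariant set $K$ without fixed points. Crossings persist and the $\gamma_k$ are simple and disjoint. Hence $K$ contains no crossing, and no $\gamma_k$ crosses $K$. For the same reason $K$ has no state oblique to the axis. Let $K_0\subset K$ be a minimal invariant set.

\emph{The set $K_0$ is a periodic orbit.} Suppose not. Then all its orbits are recurrent and non-periodic. If $K_0$ contained a turning state, the orbit of that state would return close to it without turning again. It would thus contain a hairpin with distinct ends, and later a different hairpin arbitrarily close to that one. One of the two would have an end between the ends of the other, and Lemma~\ref{lem:hairpin} would give a crossing. So $K_0$ has no turning states.

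The tangent lines of $K_0$ therefore form a continuous line field $\ell$ on its projection. Extend $\ell$ to a small neighbourhood $U$, chosen to be a compact surface with boundary transverse to every $\gamma_k$. All limits of states of the $\gamma_k$ lie in $K$. So, for $U$ small and $k$ large, $\gamma_k$ is nearly tangent to $\ell$ in $U$. Construct $\tilde U$, $\tilde I$, $\sigma$, $c$ and $\beta$ as in Step 3 above, using an orbit $y$ of $K_0$.

The components of the $\gamma_k\cap U$ lift to pairwise disjoint simple closed curves and properly embedded arcs in $\tilde U$. On a compact surface such a collection falls into finitely many isotopy classes, with endpoints free to slide on the boundary. This is the standard Euler characteristic bound on disjoint non-parallel curves. The intersection numbers of these components with $\beta$ are therefore bounded.

On the other hand, $\gamma_k$ is disjoint from $\sigma$, and all its intersections with $\tilde I$ have one sign. As $k\to\infty$, a single component of $\gamma_k\cap U$ follows $y$ for an arbitrarily long time. Since $y$ is recurrent and non-periodic, the lift of this component crosses $\tilde I$ near $c$ an unbounded number of times. This is a contradiction.

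\emph{The periodic orbit $\gamma=K_0$ has $\tr M=2$.} It is simple, and Lemma~\ref{lem:near}(b), applied to the $\gamma_k$, gives $\tr M\ge2$. Suppose that $\tr M>2$. Then no other periodic orbit stays in a small neighbourhood of $\gamma$. Let $\epsilon_k\to0$ be the smallest value of $|u|$ among the hits of $\gamma_k$ on a transversal $I$ to $\gamma$.

If the trace of $\gamma$ is a closed curve, then $\gamma_k$ cannot close after one turn. Its consecutive turns are therefore disjoint graphs, and one of the two neighbouring hits has $|u|<\epsilon_k$. This is impossible.

If the trace is an arc, there is a small $\delta>0$ such that $\gamma_k$ must go on to a hit with $|u|\ge\delta$. By Lemma~\ref{lem:near}(a), the intervals between the ends of its successive hairpins cover $[\epsilon_k,\delta]$ on one side of $\gamma$. Choose $\gamma_k$ and $\gamma_l$ on the same side, with $\epsilon_k<\epsilon_l<\delta$. The hit of $\gamma_l$ at $\epsilon_l$ lies in one of these intervals, and it is an end of a hairpin of $\gamma_l$ at each end of the arc. By Lemma~\ref{lem:hairpin}, $\gamma_l$ meets $\gamma_k$, contradicting (a).

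So $\tr M=2$, contrary to the hypothesis.
\end{proof}

Equation \eqref{eq:closure} holds however intricate the edge may be. Any Cantor set of edge rays is contained in the closure of finitely many invariant manifolds. Elliptic orbits, orbits with negative multipliers and self-crossing orbits are never the limit of an accessible ray.

\textbf{Case Study: An edge that does not come from a light ring.} In \cite{GW} the periodic orbits that generate the edge are found by continuation from light rings. We show that this procedure can miss them.

Let $R$ be the Schwarzschild radial coordinate for unit mass, put $\Delta=R(R-2)$, and consider
\[
R^2g^{-1}=-A(R)\,\partial_t^2+\Delta\,\partial_R^2+\partial_\theta^2+\big(\csc^2\theta+B(R)\big)\partial_\varphi^2 .
\]
Schwarzschild has $A=R^4/\Delta\ge27$ and $B=0$. We keep these values for $R\le2.2$ and $R\ge7$. With $\zeta=R-4$ and a small $\varepsilon>0$, we set
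\[
A=20+\varepsilon(\zeta^3-3\zeta),\qquad B=-3\varepsilon\zeta
\]
for $|\zeta|\le3/2$. Elsewhere we interpolate smoothly, with $A>20-2\varepsilon$ and $B>-1$. The term $B\,\partial_\varphi^2$ is smooth on the axis, so the metric satisfies all our assumptions.

The quantity $\kappa=p_\theta^2+\eta^2\csc^2\theta$ is conserved, and
\[
\Delta p_R^2=W-\kappa,\qquad W=A-\eta^2B .
\]
For $|\zeta|\le3/2$ we have $W=20+\varepsilon[\zeta^3-3(1-\eta^2)\zeta]$. The orbits of constant $R$ in this range thus form the circle
\begin{equation}\label{eq:circle}
\zeta^2+\eta^2=1,\qquad\kappa=20-2\varepsilon\zeta^3 .
\end{equation}
Since $\kappa>\eta^2$, each of them oscillates in $\theta$ and none is a light ring. In the parameter $d\tau=d\lambda/R^2$ their period is $2\pi/\sqrt\kappa$.

This circle cannot be continued to any other periodic orbit. In terms of $d\chi=dR/\sqrt\Delta$, the radial equation is $\chi_{\tau\tau}=\frac12\,\partial_\chi W$, and $|\partial_\chi^2W|=O(\varepsilon)$ near the circle. By Wirtinger's inequality, a non-constant periodic solution there has period at least of order $\varepsilon^{-1/2}$. For small $\varepsilon$, any nearby periodic orbit with a nearby period therefore has constant $R$, and lies on \eqref{eq:circle}. So no continuous family of periodic orbits with continuous period joins the circle to a light ring.

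At $\eta=0$, the function $W$ has a unique, non-degenerate global minimum at $\zeta=1$. For small $|\eta|$ its global minimum is thus
\[
\kappa_c=20-2\varepsilon(1-\eta^2)^{3/2},
\]
attained at $\zeta=\sqrt{1-\eta^2}$. An ingoing ray is captured exactly when $\kappa<\kappa_c$, and it converges to an orbit of \eqref{eq:circle} when $\kappa=\kappa_c$. For every distant observer off the axis, the edge therefore contains the two arcs
\[
p_\theta=\pm\big(\kappa_c-\eta^2\csc^2\theta_{\rm obs}\big)^{1/2},\qquad|\eta|\ \text{small}.
\]
These arcs are generated by simple periodic orbits that belong to no Lyapunov family.

\textbf{Conclusion.} For circular, stationary, axisymmetric black holes with non-degenerate horizons, the edge of the shadow is the closure of rays that converge to simple periodic photon orbits or accumulate on light rings. At a non-degenerate impact parameter, finitely many disjoint hyperbolic orbits account for the entire edge. To find them it is enough to search among the non-elliptic orbits without self-crossings, but it is not always enough to continue the light rings.

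The proofs use the reversibility of the meridional motion, and the fact that a captured ray has one end far away and the other at a horizon. They do not cover non-circular metrics, observers inside $r_2$, or the lensing regions of horizonless objects studied in \cite{Zhong}. In those settings the crossing number need not be constant, and we leave the corresponding question open.

\end{document}
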